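\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\title[A short proof of fast and slow mixing for the Kawasaki dynamics]
{A Short Proof of Fast and Slow Mixing for the Kawasaki Dynamics on Bounded-Degree Graphs}
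\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuchukova, Pappik, Perkins, and Yap found a regime in which the global Kawasaki dynamics for the fixed-magnetization Ising model mix in time $O(n^2)$ on all graphs of maximum degree $\Delta$, and a regime in which they can take exponential time. We give a short proof of both statements, for the same parameters. For fast mixing, a bound on the density of the canonical ensemble with respect to the grand canonical ensemble replaces the Edgeworth expansion, and trickle-down replaces the coupling and localization arguments. For slow mixing, one averaging step replaces the second-moment method and non-reconstruction.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices. For $\sigma\in\{+1,-1\}^V$, write $m_G(\sigma)$ for the number of monochromatic edges and $X=X(\sigma)$ for the number of $+1$ spins. The ferromagnetic Ising model with inverse temperature $\beta\ge0$ and external field $\lambda>0$ is the distribution
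\[
 \mu_{G,\lambda}(\sigma)\propto\lambda^{X(\sigma)}w(\sigma),
 \qquad w(\sigma)=e^{\beta m_G(\sigma)}.
\]
Conditioning on $X=k$ gives the \emph{fixed-magnetization} model $\hat\mu_{G,k}$, which does not depend on $\lambda$. Magnetization $\eta\in[-1,1]$ corresponds to $k=\lfloor(1+\eta)n/2\rfloor$. One step of the \emph{Kawasaki dynamics} from $\sigma$ selects a uniform $+1$ vertex and a uniform $-1$ vertex, exchanges their spins to form $\sigma'$, and accepts $\sigma'$ with probability $\min\{1,w(\sigma')/w(\sigma)\}$. This chain is reversible for $\hat\mu_{G,k}$. Its mixing time $\tmix$ is the first time at which it is within total variation distance $1/4$ of $\hat\mu_{G,k}$ from every start.

On the class $\G_\Delta$ of graphs with all degrees at most $\Delta$, the relevant thresholds are expressed through the $\Delta$-regular tree $\T_\Delta$. Put $\beta_u=\log\frac{\Delta}{\Delta-2}$, and let $\eta^+_\lambda$ be the mean spin in the plus measure on $\T_\Delta$. Let $\lambda_u\ge1$ be the field above which the Gibbs measure on $\T_\Delta$ is unique. Let $\lambda_a\ge1$ be the field above which all pinned partition functions on $\G_\Delta$ are zero-free (Definition~\ref{def:analytic}). Set
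\[
 \eta_c=\eta^+_1,\qquad \eta_u=\eta^+_{\lambda_u},\qquad \eta_a=\eta^+_{\lambda_a}.
\]

Carlson, Davies, Kolla, and Perkins~\cite{CDKP} showed that, for $\beta>\beta_u$, the threshold for efficient sampling from the fixed-magnetization model on $\G_\Delta$ is $|\eta|=\eta_c$. They conjectured that the Kawasaki dynamics mix rapidly when $\beta<\beta_u$ or $|\eta|>\eta_c$. Kuchukova, Pappik, Perkins, and Yap~\cite{KPPY} confirmed the first case and, as $\eta_u>\eta_c$, refuted the second. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KPPY}}]\label{thm:main}
Let $\Delta\ge3$, $\beta\ge0$ and $\eta\in[-1,1]$ be fixed, and consider the Kawasaki dynamics at magnetization $\eta$.
\begin{enumerate}
\item Suppose that $\beta<\beta_u$, or that $\beta\ge\beta_u$ and $|\eta|>\eta_a$. Then $\tmix=O(|V(G)|^2)$ uniformly over $G\in\G_\Delta$.
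\item Suppose that $\beta>\beta_u$ and $|\eta|<\eta_u$. Then there are graphs $H_n\in\G_\Delta$ with $|V(H_n)|\to\infty$ on which $\tmix=\exp(\Omega(|V(H_n)|))$.
\end{enumerate}
\end{theorem}

No lemma of~\cite{KPPY} is assumed. Besides textbook facts about Markov chains and the Ising model on $\T_\Delta$, we use the FKG inequality, Schottky's theorem, the local limit theorem for independent Bernoulli variables, and the theorems of Oppenheim and of Alev and Lau on down-up walks. All are stated in Section~\ref{sec:prelim}. The paper~\cite{KPPY} also has a separate theorem on Glauber dynamics for \emph{typical} regular graphs, which we neither use nor reprove.

\subsection{Overview of Techniques}

\subsubsection{Fast Mixing}
We keep the frame of~\cite{KPPY}, which adapts the work of Jain, Michelen, Pham, and Vuong~\cite{JMPV} on independent sets. One studies the down-up walk on the minority spins and regards each pinned version of $\hat\mu_{G,k}$ as a conditioned Ising model with a suitable field. The choice of that field, and the passage from zero-freeness to spectral independence for the Ising model, also follow~\cite{KPPY}.

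The main difficulty is to show that spectral independence survives conditioning on $X=k$. In~\cite{JMPV,KPPY} each entry of the influence matrix is estimated to within $O(1/n)$, which takes an Edgeworth expansion and a stability theorem for cumulants. We only bound the variances of linear statistics, so we can afford to lose a constant factor. Outside any independent set of linear size, the conditioned measure has bounded density with respect to the unconditioned one. Every linear statistic is a sum of two statistics that each avoid such a set, and this is enough (Lemma~\ref{lem:compare}). Conditioning outside an independent set is a device of Dobrushin and Tirozzi~\cite{DT}, used on bounded-degree graphs in~\cite{JPSS}. Comparing ensembles on part of the volume is familiar for lattice gases; see, for example,~\cite{BL,CM}.

The second difficulty arises when nearly all minority spins are pinned. Here~\cite{KPPY} constructs a coupling with a weighted metric and joins the two regimes by a localization scheme. We instead note that with two minority spins left, the local walk is within $O(1/n)$ of rank one, and apply trickle-down. Alev and Lau~\cite{AL} treat small independent sets in this way, and Kumar, Sarkar, Tian, and Zhu~\cite{KSTZ} do so for highly magnetized Ising models. Both regimes then give the same bound on the local walks, so a single product formula finishes the proof.

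\subsubsection{Slow Mixing}
As in~\cite{KPPY}, the bottleneck comes from a metastable state in one part of a disconnected graph. That state is visible in the first moment on random regular graphs~\cite{GSVY,CHK}. To find it in a typical graph,~\cite{KPPY} uses second moments and non-reconstruction, following Coja-Oghlan et al.~\cite{CGG}; Gheissari, Perkins, and Yap~\cite{GPY} develop this further. Theorem~\ref{thm:main} asks for only one graph of each size, and only ratios of partition functions matter. Averaging supplies such a graph from the first moment alone (Lemma~\ref{lem:select}). This is a bare existence version of planting~\cite{AC}. We then add many copies of one fixed graph, which act as a reservoir and impose the desired field. The same construction covers all $|\eta|<\eta_u$.

\subsection{Outline}
Section~\ref{sec:prelim} states the tools and proves two known facts about the Ising model. Parts (1) and (2) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:fast} and~\ref{sec:slow}.

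\section{Preliminaries}\label{sec:prelim}

All graphs are simple and belong to $\G_\Delta$ unless we say otherwise, and we drop $G$ from subscripts when it is clear. Asymptotic statements are for large $n$. Constants may depend on $\Delta,\beta,\eta$, but not on the graph or the pinning.

If $|\eta|=1$, the chain has one state. Reversing all spins maps the dynamics at size $k$ to the dynamics at size $n-k$. It therefore suffices to prove Theorem~\ref{thm:main} for
\begin{equation}\label{eq:wlog}
 0\le\eta<1\quad\text{and every integer $k$ with}\quad
 \bigl|k-\tfrac{1+\eta}{2}|V|\bigr|\le1 .
\end{equation}
We often use that changing one spin multiplies $w$ by a factor in $[e^{-\beta\Delta},e^{\beta\Delta}]$. In particular, under $\mu_\lambda$ the odds that a spin is $+1$, given all other spins, lie in $[\lambda e^{-\beta\Delta},\lambda e^{\beta\Delta}]$. The FKG inequality~\cite{FKG} says that increasing functions have nonnegative covariance in a ferromagnetic Ising model with arbitrary vertex fields.

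\subsection{Ising Model on the Infinite Tree}

Put $\theta=\tanh(\beta/2)$ and $h=\frac12\log\lambda$. Then $\mu_\lambda(\sigma)\propto\exp(\frac\beta2\sum_{uv\in E}\sigma_u\sigma_v+h\sum_v\sigma_v)$, and $\beta=\beta_u$ corresponds to $(\Delta-1)\theta=1$. Define the odd functions
\begin{gather*}
 g(L)=\artanh(\theta\tanh L)=\frac12\log\frac{\cosh(L+\beta/2)}{\cosh(L-\beta/2)},\\
 \varphi(L)=L-(\Delta-1)g(L),\qquad M(L)=\tanh(L+g(L)).
\end{gather*}
Classically~\cite[Chapter 12]{Georgii}, $\eta^+_\lambda=M(L_+)$, where $L_+$ is the largest root of $\varphi(L)=h$, and the Gibbs measure on $\T_\Delta$ is unique exactly when there is no other root.\footnote{This is the tree recursion of~\cite[Section 4.1]{KPPY} with $R=e^{2L}$. The equation for $L$ displayed in that paper has $\log\lambda$ where the weight $\lambda^X$ calls for $\frac12\log\lambda$.}

\begin{proposition}\label{prop:tree}
The map $M\colon\R\to(-1,1)$ is an increasing diffeomorphism. For $\lambda\ge1$ we have $L_+\ge0$, and $\eta^+_\lambda$ is continuous and increasing in $\lambda$. If $\beta>\beta_u$ and $1\le\lambda<\lambda_u$, then $\varphi-h$ has exactly three zeros $L_-<L_0\le0<L_+$, and its signs on the four complementary intervals are $-,+,-,+$.
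\end{proposition}

\begin{proof}
The function $g$ is bounded, and $g'(L)=\theta(1-t^2)/(1-\theta^2t^2)\ge0$ with $t=\tanh L$. This gives the claim about $M$. For $\beta>0$, the derivative $g'$ decreases strictly from $\theta$ to $0$ as $|L|$ grows. So $\varphi$ is an increasing bijection of $\R$ if $\beta\le\beta_u$. If $\beta>\beta_u$, then $\varphi$ decreases on some interval $[-L_c,L_c]$ and increases on either side of it, whence $\frac12\log\lambda_u=\varphi(-L_c)$. The remaining claims follow from these shapes and $\varphi(0)=0$.
\end{proof}

The next bound, and the edge-deletion argument for it, come from~\cite{CDKP}.

\begin{lemma}\label{lem:extremal}
If $\lambda\ge1$, then $\E_{\mu_\lambda}X\le\frac{1+\eta^+_\lambda}{2}\,n$.
\end{lemma}

\begin{proof}
We show by induction on $|E|$ that $\E\sigma_v\le\tanh(h+\deg(v)g(L_+))$ for every $v$. This suffices, since $g(L_+)\ge0$ and $h+\Delta g(L_+)=L_++g(L_+)$. Equality holds if $v$ is isolated. Otherwise take an edge $uv$, and let $a,b,c$ be the means of $\sigma_v,\sigma_u,\sigma_u\sigma_v$ in $G-uv$. By FKG, $c\ge ab$. Also $a,b\ge0$, since they vanish at $h=0$ and increase with $h$ by FKG. As $e^{\beta\sigma_u\sigma_v/2}\propto1+\theta\sigma_u\sigma_v$,
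\[
 \E\sigma_v=\frac{a+\theta b}{1+\theta c}\le\frac{a+\theta b}{1+\theta ab}
 =\tanh\bigl(\artanh a+\artanh(\theta b)\bigr).
\]
By induction, $\artanh a\le h+(\deg(v)-1)g(L_+)$ and $b\le\tanh(h+(\Delta-1)g(L_+))=\tanh L_+$. The latter gives $\artanh(\theta b)\le g(L_+)$.
\end{proof}

\subsection{Pinned Models}

For $U\subseteq V$, let $\mu^U_\lambda$ and $\hat\mu^U_k$ denote $\mu_\lambda$ and $\hat\mu_k$ conditioned on all spins in $U$ being $-1$. The first is a ferromagnetic Ising model on $G-U$ with vertex-dependent fields. We use the following form of spectral independence~\cite{ALO}.

\begin{definition}
For $a\in\R^V$ let $Y_a=\sum_va_v\ind[\sigma_v=-1]$. A distribution on configurations has \emph{covariance bound $C$} if $\Var(Y_a)\le C\|a\|_2^2$ for all $a$.
\end{definition}

The only limit theorem we need is the classical one for independent variables, due in this form to Platonov; see~\cite{Pitman}.

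\begin{theorem}\label{thm:llt}
If $S$ is a sum of independent Bernoulli variables and has mean $m$ and variance $s^2>0$, then for all integers $j$, with an absolute implied constant,
\[
 \Pr(S=j)=\frac{1}{\sqrt{2\pi}\,s}\,e^{-(j-m)^2/(2s^2)}+O(s^{-2}).
\]
\end{theorem}

\subsection{Down-up Walk and Local Walks}\label{sec:walks}

Let $2\le\ell<n$, and let $\pi$ be a distribution with full support on the $\ell$-subsets $S$ of $V$. The \emph{down-up walk} $P$ removes a uniform element $u$ from $S$ and then samples from $\pi$ conditioned on containing $S\setminus\{u\}$. It is reversible and positive semidefinite.

For $U\subseteq V$ with $r=\ell-|U|\ge2$ and distinct $u,v\notin U$, put
\[
 p_u=\pi(u\in S\mid U\subseteq S),\qquad p_{uv}=\pi(u,v\in S\mid U\subseteq S).
\]
The \emph{local walk} on $V\setminus U$ is given by $Q_U(u,v)=p_{uv}/((r-1)p_u)$ and $Q_U(u,u)=0$. It is irreducible, and reversible for the weights $p_u$. Let $\zeta_r$ be the maximum, over $|U|=\ell-r$, of its second-largest eigenvalue. We write $\gap$ for one minus the second-largest eigenvalue of a reversible chain.

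\begin{theorem}\label{thm:hdx}
In this setting the following hold.
\begin{enumerate}
\item \textup{(Oppenheim~\cite{Opp})} If $\zeta_2\le1/t$ with $t\ge2$, then $\zeta_r\le1/(t-r+2)$ for $2\le r\le\min\{\ell,t\}$.
\item \textup{(Alev and Lau~\cite{AL})} $\gap(P)\ge\frac1\ell\prod_{r=2}^{\ell}(1-\zeta_r)$.
\end{enumerate}
\end{theorem}

Chen and Liu~\cite{CL} state both results and give a short proof of the first.

\subsection{Mixing Times}

Let $K$ be an irreducible chain that is reversible for $\pi$. We use two standard bounds~\cite[Theorems 12.4 and 7.4]{LP}. If all eigenvalues other than $1$ have absolute value at most $1-\gamma$, then
\begin{equation}\label{eq:upper}
 \tmix\le\bigl\lceil\gamma^{-1}\log(4/\min\nolimits_\sigma\pi(\sigma))\bigr\rceil .
\end{equation}
If $0<\pi(A)\le1/2$ and every step that leaves $A$ lands in $B$, then the stationary flow out of $A$ is at most $\pi(B)$, and so
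\begin{equation}\label{eq:lower}
 \tmix\ge\frac{\pi(A)}{4\pi(B)} .
\end{equation}

\subsection{Thresholds for Zero-Freeness and Spectral Independence}

For an assignment $\tau$ of spins to a subset of $V$, let $Z^\tau_G(z)$ be the sum of $z^{X(\sigma)}w(\sigma)$ over all $\sigma$ that extend $\tau$.

\begin{definition}[\cite{KPPY}]\label{def:analytic}
For $\beta\ge\beta_u$, the threshold $\lambda_a$ is the least number in $[1,\infty)$ with the following property. For each compact $D\subset(\lambda_a,\infty)$ there is $\delta>0$ such that no polynomial $Z^\tau_G$ with $G\in\G_\Delta$ has a complex zero at distance less than $\delta$ from $D$.
\end{definition}

The following lemma is known. For $\beta\ge\beta_u$ we use the argument of~\cite[Appendix A]{KPPY}, which builds on~\cite{CLVstab,Regts}. For $\beta<\beta_u$ we use the telescoping of Weitz~\cite{Weitz}; compare~\cite{CLVcontr}.

\begin{lemma}\label{lem:grand}
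Let $D\subset(0,\infty)$ be compact, with $D\subset(\lambda_a,\infty)$ if $\beta\ge\beta_u$. There is $C_0$ such that $\mu^U_{G,\lambda}$ has covariance bound $C_0$ for all $G$, all $U$ and all $\lambda\in D$.
\end{lemma}

\begin{proof}
By FKG, the covariance matrix of the indicators $\ind[\sigma_v=-1]$ has nonnegative entries, so its norm is at most its largest row sum. It thus suffices to bound $\Cov(\ind[\sigma_u=+1],X)$ for $u\notin U$.

Suppose $\beta\ge\beta_u$. Let $Z_\pm$ be the partition functions with $U$ pinned to $-1$ and $u$ pinned to $\pm1$, and put $q=Z_+/(Z_++Z_-)$. The covariance equals $\lambda q'(\lambda)$. None of $Z_+$, $Z_-$, $Z_++Z_-$ vanishes on the disc $|z-\lambda|<\delta$. Hence $q$ is holomorphic there and omits $0$ and $1$, and $|q(\lambda)|\le1$. Schottky's theorem~\cite[Chapter XII]{Conway} says that any such function is bounded by an absolute constant on the concentric disc of half the radius. Cauchy's estimate gives $|q'(\lambda)|=O(1/\delta)$.

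Suppose $\beta<\beta_u$, and put $\kappa=1/(1-(\Delta-1)\theta)$. The covariance is $\Var(\ind[\sigma_u=+1])$ times
\[
 J_G(u)=\E[X\mid\sigma_u=+1]-\E[X\mid\sigma_u=-1].
\]
We prove $J_G(u)\le1+\deg(u)\theta\kappa$ for arbitrary vertex fields, by induction on $|V|$. Given $\sigma_u=\pm1$, the other spins form an Ising model on $G-u$ with an extra field $\pm\beta/2$ at each neighbor of $u$. Raise these extra fields from $-\beta/2$ to $\beta/2$ one at a time. Raising the field at $v$ does not change the conditional laws given $\sigma_v$. It increases $\Pr(\sigma_v=+1)$ by at most
\[
 \max_y\tfrac12\bigl(\tanh(y+\beta/2)-\tanh(y-\beta/2)\bigr)=\theta .
\]
By induction $J_{G-u}(v)\le1+(\Delta-1)\theta\kappa=\kappa$. So each step raises the expected number of $+1$ spins in $G-u$ by at most $\theta\kappa$, and $u$ itself contributes $1$.
\end{proof}

\section{Rapid Mixing}\label{sec:fast}

We first show that conditioning on $X=k$ preserves covariance bounds. We then prove that $\zeta_r=O(1/n)$ for all $r$, treating large and small pinnings in turn, and deduce the mixing time.

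\subsection{Comparison of Ensembles}

\begin{lemma}\label{lem:compare}
Fix a compact $D\subset(0,\infty)$ and a constant $C_0$. Let $\lambda\in D$ and $|U|\le n/2$. Suppose that $\mu=\mu^U_\lambda$ has covariance bound $C_0$ and that $k=\E_\mu X$ is an integer. Then, with constants depending only on $\Delta,\beta,D,C_0$,
\begin{enumerate}
\item $\mu(X=k)=\Omega(n^{-1/2})$;
\item $\hat\mu=\hat\mu^U_k$ has covariance bound $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G-U$ has an independent set of size at least $n/(2\Delta+2)$. Split it into two nearly equal parts $I_1,I_2$. Let $I$ be either part, and let $\xi$ be the configuration on $V\setminus I$. Given $\xi$, the spins in $I$ are independent, with probabilities bounded away from $0$ and $1$. Hence $\Var_\mu(X\mid\xi)=\Theta(n)$ uniformly in $\xi$. Writing $m(\xi)=\E_\mu[X\mid\xi]$, Theorem~\ref{thm:llt} gives constants $c,C>0$ with
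\begin{equation}\label{eq:cond}
 \frac{c}{\sqrt n}\,e^{-C(k-m(\xi))^2/n}-\frac Cn\le\mu(X=k\mid\xi)\le\frac{C}{\sqrt n}.
\end{equation}
Now $\E_\mu(k-m(\xi))^2\le\Var_\mu X\le C_0n$. Averaging the lower bound in~\eqref{eq:cond} and applying Jensen's inequality gives $\mu(X=k)\ge ce^{-CC_0}n^{-1/2}-C/n$. This proves (1).

By Bayes' rule, (1) and the upper bound in~\eqref{eq:cond}, there is a constant $C_1$ with
\[
 \frac{\hat\mu(\xi)}{\mu(\xi)}=\frac{\mu(X=k\mid\xi)}{\mu(X=k)}\le C_1 .
\]
If $a$ vanishes on $I$, then $Y_a$ is a function of $\xi$, and so
\[
 \Var_{\hat\mu}Y_a\le\E_{\hat\mu}(Y_a-\E_\mu Y_a)^2\le C_1\Var_\mu Y_a\le C_0C_1\|a\|_2^2 .
\]
A general $a$ is the sum of $a'=a\ind_{V\setminus I_1}$, which vanishes on $I_1$, and $a''=a\ind_{I_1}$, which vanishes on $I_2$. Therefore $\Var_{\hat\mu}Y_a\le2\Var_{\hat\mu}Y_{a'}+2\Var_{\hat\mu}Y_{a''}\le2C_0C_1\|a\|_2^2$.
\end{proof}

\subsection{Local Walks for Large Pinnings}

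For the rest of this section assume~\eqref{eq:wlog} and the hypothesis of Theorem~\ref{thm:main}(1). Identify a configuration with its set of $-1$ vertices, and use the notation of Section~\ref{sec:walks} with $\pi=\hat\mu_k$ and $\ell=n-k$. Both $k$ and $\ell$ are $\Theta(n)$, and every local walk $Q_U$ has $|U|\le\ell-2\le n/2$.

\begin{lemma}\label{lem:large}
There is a constant $\alpha>0$ such that $\zeta_r\le1/(\alpha n)$ for $2\le r\le\min\{\ell,\alpha n\}$.
\end{lemma}

\begin{proof}
Let $|U|=\ell-2$, let $A$ be the adjacency matrix of $G-U$, and put $b_u=w(U\cup\{u\})/w(U)=\Theta(1)$ for $u\notin U$. For distinct $u,v\notin U$ we have $w(U\cup\{u,v\})=w(U)b_ub_ve^{2\beta A_{uv}}$. So $Q_U$ is the random walk with weight matrix
\[
 W=bb^{\mathsf T}+\diag(b)\bigl((e^{2\beta}-1)A-\mathrm{Id}\bigr)\diag(b).
\]
The second summand has norm $O(1)$, and the row sums $d_u$ of $W$ are $\Omega(n)$. Thus $Q_U$ is similar to $\diag(d)^{-1/2}W\diag(d)^{-1/2}$, which is a symmetric matrix of rank one plus a symmetric matrix of norm $O(1/n)$. By Weyl's inequality, $\zeta_2\le1/(2\alpha n)$ for some constant $\alpha>0$. Apply Theorem~\ref{thm:hdx}(1) with $t=2\alpha n$.
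\end{proof}

\subsection{Spectral Independence for Small Pinnings}

\begin{lemma}\label{lem:small}
There is a constant $C$ such that $\zeta_r\le C/n$ for $\alpha n<r\le\ell$.
\end{lemma}

\begin{proof}
Let $|U|=\ell-r$. We first find a field $\lambda$, in a fixed compact set, with $\E_{\mu^U_\lambda}X=k$.

If $\beta<\beta_u$, take $\lambda_1=e^{-\beta\Delta}/4$, so that $\E_{\mu^U_{\lambda_1}}X\le n/4\le k$. If $\beta\ge\beta_u$, then $\eta>\eta_a$, and Proposition~\ref{prop:tree} gives $\lambda_1>\lambda_a$ with $\eta^+_{\lambda_1}<\eta$. By FKG and Lemma~\ref{lem:extremal}, for large $n$ we again have
\[
 \E_{\mu^U_{\lambda_1}}X\le\E_{\mu_{\lambda_1}}X\le\tfrac12(1+\eta^+_{\lambda_1})n\le k .
\]
In both cases let $\lambda_2=\max\{\lambda_1,e^{\beta\Delta}/\alpha\}$. At this field each of the $k+r$ unpinned spins is $-1$ with probability at most $\alpha$, so $\E_{\mu^U_{\lambda_2}}X\ge k+r-\alpha n\ge k$. By continuity, some $\lambda\in D=[\lambda_1,\lambda_2]$ has $\E_{\mu^U_\lambda}X=k$. Lemmas~\ref{lem:grand} and~\ref{lem:compare} now show that $\hat\mu^U_k$ has covariance bound $O(1)$.

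Exchanging the spins at two vertices $u,v\notin U$ changes $w$ by a factor of at most $e^{2\beta\Delta}$, so $p_v\ge e^{-2\beta\Delta}p_u$. As $\sum_{u\notin U}p_u=r>\alpha n$, every $p_v$ is at least $\alpha e^{-2\beta\Delta}$. Let $a$ be an eigenvector of $Q_U$ for its second-largest eigenvalue $\zeta$, extended by zero on $U$. Then $\sum_vp_va_v=0$, so
\[
 \Var_{\hat\mu^U_k}Y_a=\sum_vp_va_v^2+\sum_{u\ne v}p_{uv}a_ua_v
 =\bigl(1+(r-1)\zeta\bigr)\sum_vp_va_v^2 .
\]
The left side is $O(\|a\|_2^2)$ and the last sum is $\Omega(\|a\|_2^2)$. Hence $(r-1)\zeta$ is bounded above by a constant.
\end{proof}

\subsection{Bounding the Spectral Gap}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Lemmas~\ref{lem:large} and~\ref{lem:small} and Theorem~\ref{thm:hdx}(2) give
\[
 \gap(P)\ge\frac1n\bigl(1-O(1/n)\bigr)^n=\Omega(1/n).
\]
Let $K$ be the Kawasaki transition matrix. Off the diagonal, both $K$ and $P$ are $\Theta(n^{-2})$ on pairs that differ by one exchange, and zero elsewhere. So $K(\sigma,\sigma')\ge cP(\sigma,\sigma')$ for $\sigma\ne\sigma'$, with a constant $c>0$. Also $P(\sigma,\sigma)=O(1/n)$. For a unit vector $f\in L^2(\pi)$,
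\[
 1\pm\langle f,Kf\rangle_\pi
 =\frac12\sum_{\sigma,\sigma'}\pi(\sigma)K(\sigma,\sigma')\bigl(f(\sigma)\pm f(\sigma')\bigr)^2,
\]
and likewise for $P$. The minus sign gives $\gap(K)\ge c\gap(P)$. Since $P$ is positive semidefinite, the plus sign gives
\[
 1+\langle f,Kf\rangle_\pi
 \ge c\bigl(1+\langle f,Pf\rangle_\pi-2\max\nolimits_\sigma P(\sigma,\sigma)\bigr)\ge c/2 .
\]
Thus~\eqref{eq:upper} applies with $\gamma=\Omega(1/n)$. As $\min_\sigma\pi(\sigma)\ge2^{-n}e^{-\beta\Delta n/2}$, we obtain $\tmix=O(n^2)$.
\end{proof}

\section{Metastability and Slow Mixing}\label{sec:slow}

In this section $\beta>\beta_u$. We compute a first moment, use it to select two graphs, and combine them into a graph with a bottleneck. Write $Z_{G,j}$ for the sum of $w(\sigma)$ over the configurations with $X(\sigma)=j$.

\subsection{Tree Recursions and the First Moment}

For even $n$, give each of $n$ vertices $\Delta$ half-edges and pair the half-edges uniformly at random. Delete all loops and all but one copy of each multiple edge, and call the result $\bG\in\G_\Delta$. The next lemma is the standard link between the first moment and the tree recursion; see~\cite{GSVY}.

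\begin{lemma}\label{lem:moment}
There is a continuous even function $f$ on $[-1,1]$ such that, uniformly in $0\le j\le n$,
\[
 \E Z_{\bG,j}=\exp\bigl(nf(2j/n-1)+o(n)\bigr).
\]
It is differentiable on $(-1,1)$, with $f'(M(L))=-\varphi(L)$ for all $L\in\R$.
\end{lemma}

\begin{proof}
First consider the multigraph before deletions. Fix $\sigma$ with $X(\sigma)=j$, and put $x=2j/n-1$ and $d=\Delta n$. For a pairing, let $dB_{st}$ count the half-edges of spin $s$ whose partner has spin $t$. This \emph{profile} $B$ is a symmetric distribution on $\{\pm1\}^2$ whose marginals have mean $x$. Of the $d!/(2^{d/2}(d/2)!)$ pairings, the number with a given attainable profile is
\[
 \frac{(\Delta j)!\,(d-\Delta j)!}
 {(dB_{+-})!\,(dB_{++}/2)!\,(dB_{--}/2)!\;2^{d(B_{++}+B_{--})/2}} .
\]
Each has $d(B_{++}+B_{--})/2$ monochromatic edges. Let $\ent(B)$ be the entropy of $B$, and let $\ent(x)$ be that of a spin with mean $x$. By Stirling's formula, the profile $B$ has probability $\exp(\frac d2\ent(B)-d\ent(x)+O(\log n))$, and there are $\exp(n\ent(x)+O(\log n))$ choices of $\sigma$. There are $O(n)$ attainable profiles, and they are $O(1/n)$-dense among the symmetric distributions with marginal mean $x$. Maximizing over the latter, we get the asserted formula for the multigraph with
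\[
 f(x)=(1-\Delta)\ent(x)+\frac\Delta2\psi(x),\qquad
 \psi(x)=\max_B\bigl\{\ent(B)+\beta(B_{++}+B_{--})\bigr\}.
\]
This function is continuous and even.

To account for the deletions, fix $\varepsilon>0$ and reveal the pairs one at a time. Except in the last $\varepsilon n$ steps, the conditional probability of creating a loop or repeating an edge is at most $\Delta^2/(\varepsilon n)$. So more than $2\varepsilon n$ edges are deleted with probability at most $2^d(\Delta^2/(\varepsilon n))^{\varepsilon n}=e^{-\omega(n)}$. All our partition functions lie between $1$ and $e^{O(n)}$, so this event contributes negligibly to their means. Outside it, the deletions change them by a factor in $[e^{-2\beta\varepsilon n},1]$. As $\varepsilon$ is arbitrary, the formula holds for $\bG$.

Finally, let $B^L_{st}=e^{\beta\ind[s=t]+L(s+t)}/z(L)$, where $z(L)$ normalizes. This distribution is symmetric, and its marginals have odds $e^{2L+2g(L)}$, hence mean $M(L)$. Nonnegativity of relative entropy with respect to $B^L$ gives
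\[
 \psi(x)+2Lx\le\log z(L),\qquad\text{with equality at }x=M(L).
\]
The equality shows that $\psi$ is smooth on $(-1,1)$, and the inequality then gives $\psi'(M(L))=-2L$. Since $\ent'(x)=-\artanh x$, we conclude that $f'(M(L))=(\Delta-1)(L+g(L))-\Delta L=-\varphi(L)$.
\end{proof}

\subsection{Metastability by Averaging}

Put $f_h(x)=f(x)+hx$ and $j(x)=\lfloor(1+x)n/2\rfloor$. By Lemma~\ref{lem:moment},
\begin{equation}\label{eq:slope}
 f_h'(M(L))=h-\varphi(L).
\end{equation}

\begin{lemma}\label{lem:select}
Fix $x\in(-1,1)$ and $\lambda=e^{2h}$. For every even $n$ there is $G\in\G_\Delta$ on $n$ vertices such that, uniformly in $0\le j\le n$,
\[
 \frac{\mu_{G,\lambda}(X=j)}{\mu_{G,\lambda}(X=j(x))}
 \le\exp\Bigl(n\bigl[f_h(2j/n-1)-f_h(x)\bigr]+o(n)\Bigr).
\]
\end{lemma}

\begin{proof}
When $G=\bG$, both sides of the inequality
\[
 \sum_{j=0}^n\frac{Z_{G,j}}{\E Z_{\bG,j}}\le(n+1)\frac{Z_{G,j(x)}}{\E Z_{\bG,j(x)}}
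\]
have mean $n+1$. So it holds for some outcome $G$. This graph satisfies $Z_{G,j}/Z_{G,j(x)}\le(n+1)\E Z_{\bG,j}/\E Z_{\bG,j(x)}$ for every $j$. Multiply by $\lambda^{j-j(x)}$ and apply Lemma~\ref{lem:moment}.
\end{proof}

We apply this lemma once at each local maximum of $f_h$.

\begin{proposition}\label{prop:graphs}
The following hold.
\begin{enumerate}
\item For each $\lambda\in[1,\lambda_u)$ there is $c>0$ such that, for all large even $n$, some $G\in\G_\Delta$ on $n$ vertices and some integers $0\le j_1<j_2<j_3\le n$ satisfy
\[
 \mu_{G,\lambda}(X=j_2)\le e^{-cn}\mu_{G,\lambda}(X=j_i)\qquad(i=1,3).
\]
\item For each $\eta\in[0,\eta_u)$ there are a nonempty $F\in\G_\Delta$ and $\lambda\in[1,\lambda_u)$ with $\E_{\mu_{F,\lambda}}X=\frac{1+\eta}{2}|V(F)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x_-=M(L_-)$ and $x_0=M(L_0)$, so that $x_-<x_0\le0$. By~\eqref{eq:slope} and Proposition~\ref{prop:tree}, $f_h(x_0)<f_h(x_-)$. Take $G$ from Lemma~\ref{lem:select} with $x=x_-$, and set $j_1=j(x_-)$, $j_2=j(x_0)$ and $j_3=n-j_1$. The lemma gives the inequality for $i=1$. It follows for $i=3$, because $Z_{G,j_3}=Z_{G,j_1}$ by spin reversal and $\lambda^{j_3}\ge\lambda^{j_1}$.

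(2) By continuity there is $\lambda'=e^{2h'}\in(1,\lambda_u)$ with $x_+:=\eta^+_{\lambda'}>\eta$. By~\eqref{eq:slope} and Proposition~\ref{prop:tree}, $x_+$ is the unique maximizer of $f_{h'}$ on $[0,1]$. Since $f$ is even and $h'>0$, it is also the unique maximizer on $[-1,1]$. Consider the graphs given by Lemma~\ref{lem:select} for $x_+$ and $\lambda'$. Summing the bound of that lemma over $j$ shows that $2X/n-1\to x_+$ in probability. So one of these graphs, $F$, has mean magnetization greater than $\eta$ at field $\lambda'$. Its mean magnetization at field $1$ is $0$. The intermediate value theorem gives the required $\lambda\in[1,\lambda')$.
\end{proof}

\subsection{Slow Mixing of the Kawasaki Dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $0\le\eta<\eta_u$. Fix $F$ and $\lambda$ as in Proposition~\ref{prop:graphs}(2). For this $\lambda$ and large even $n$, take $c,G,j_1,j_2,j_3$ from Proposition~\ref{prop:graphs}(1). The function $\rho(s)=\E_{\mu_{F,\lambda e^s}}X$ is strictly increasing, since its derivative is a positive variance. So we can fix an integer $N$ with
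\begin{equation}\label{eq:N}
 N\min\{\rho(c/4)-\rho(0),\ \rho(0)-\rho(-c/4)\}\ge2 .
\end{equation}
Let $R$ consist of $Nn$ disjoint copies of $F$, and let $H_n$ be the disjoint union of $G$ and $R$. Then $|V(H_n)|=\Theta(n)$. Let $k$ satisfy~\eqref{eq:wlog} for $H_n$, put $\pi=\hat\mu_{H_n,k}$, and let $X_G$ count the $+1$ spins in $G$. As a function of $j$,
\begin{equation}\label{eq:product}
 \pi(X_G=j)\propto\mu_{G,\lambda}(X=j)\,\mu_{R,\lambda}(X=k-j).
\end{equation}

We show that the last factor is never very small. Let $t=k-j$ with $0\le j\le n$. By the choice of $F$, we have $\E_{\mu_{R,\lambda}}X=Nn\rho(0)=\frac{1+\eta}{2}|V(R)|$, and so $|t-Nn\rho(0)|\le2n$. By~\eqref{eq:N}, there is $s$ with $|s|\le c/4$ and $\E_{\mu_{R,\lambda e^s}}X=Nn\rho(s)=t$. The copies of $F$ are independent, so $\mu_{R,\lambda e^s}$ has covariance bound $|V(F)|$ by Cauchy--Schwarz within each copy. Lemma~\ref{lem:compare}(1) with $U=\emptyset$ and Jensen's inequality now give
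\[
 \mu_{R,\lambda}(X=t)=\mu_{R,\lambda e^s}(X=t)\cdot\E_{\mu_{R,\lambda}}e^{s(X-t)}
 \ge\Omega(n^{-1/2})\,e^{-cn/2}.
\]
Use this bound in~\eqref{eq:product} at $j_1$ and $j_3$, and bound the last factor by $1$ at $j_2$. We obtain
\[
 \pi(X_G=j_2)\le O(\sqrt n)\,e^{-cn/2}\,\pi(X_G=j_i)\qquad(i=1,3).
\]

One of the events $\{X_G<j_2\}$ and $\{X_G>j_2\}$ has probability at most $1/2$; call it $A$. It contains $\{X_G=j_1\}$ or $\{X_G=j_3\}$. A Kawasaki step changes $X_G$ by at most one, so every step that leaves $A$ lands in $B=\{X_G=j_2\}$. By~\eqref{eq:lower},
\[
 \tmix\ge\Omega(n^{-1/2})\,e^{cn/2}=\exp(\Omega(|V(H_n)|)).\qedhere
\]
\end{proof}

\end{document}
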